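\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tri}{|\!|\!|}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Short Derivation of the Gross-Pitaevskii Equation\\
for Condensates of Bounded Energy per Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ bosons in $\bR^3$ interact through the repulsive potential
$N^2V(N(x_i-x_j))$, and let the initial state be a condensate with
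\[ \la \psi_N, H_N\psi_N\ra \le CN . \]
Erd\H os, Schlein and Yau proved that the system remains condensed as
$N\to\infty$, and that the condensate follows the Gross-Pitaevskii equation. We
give a short proof of their theorem, with no smallness condition on $V$. The
scattering length is found by inserting one explicit test function into the BBGKY
hierarchy. The a priori bounds come from one commutator estimate. The limit is
identified with the quantum de Finetti theorem and the dispersive estimate for the
free evolution. No higher order energy estimates and no expansions are needed.
\end{abstract}

\section{Introduction}

In a dilute Bose gas at very low temperature, almost all particles occupy a single
orbital. Gross \cite{G} and Pitaevskii \cite{Pit} described the motion of this
orbital by the equation
\begin{equation}\label{GP}
i\partial_t\ph_t=-\Delta\ph_t+\sigma|\ph_t|^2\ph_t,\qquad \sigma=8\pi a_0,
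\end{equation}
in which the pair potential enters only through its scattering length $a_0$. For
the ground state of a trapped gas, the corresponding stationary theory was
justified by Lieb, Seiringer and Yngvason \cite{LSY} and by Lieb and Seiringer
\cite{LS}.

Equation \eqref{GP} was derived from the many-body dynamics by Erd\H os, Schlein
and Yau \cite{ESY}. Their theorem requires condensation and a bound on the energy
per particle, but it does not require this energy to approach the
Gross-Pitaevskii energy. It therefore covers product states, which lack the short
range correlations responsible for the scattering length. The proof has three
difficult parts. An estimate on $H_N^2$ identifies the correlations. Estimates on
all powers $H_N^k$ give regularity in the limit. Finally, the limiting hierarchy
has a unique solution, which is shown in \cite{ESY2} by a Feynman graph expansion.

In this paper we replace each of the three parts by a short argument. The
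replacements are Proposition~\ref{prop:scatt}, Lemma~\ref{lm:comm} and
Proposition~\ref{prop:unique}, respectively. The only inequalities for $H_N$ that
we use are that it dominates its kinetic part and its potential part.

\section{The Main Result}

Throughout, $V\ge0$ is bounded, radial and supported in $\{|x|\le r_0\}$. The
Hamiltonian
\[
H_N=-\sum_{j=1}^N\Delta_j+\sum_{i<j}^N V_{ij},\qquad
V_{ij}=V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\]
acts on the space $L^2_s(\bR^{3N})$ of symmetric wave functions, with domain
$H^2\cap L^2_s$. For a unit vector $\psi_N$ we set
$\psi_{N,t}=e^{-itH_N}\psi_N$. The marginal $\gamma^{(k)}_{N,t}$ is the partial
trace of $|\psi_{N,t}\ra\la\psi_{N,t}|$ over the last $N-k$ particles. Weak*
convergence of trace class operators means convergence of their traces against
every compact operator.

Let $f=1-w$ be the radial solution of $(-2\Delta+V)f=0$ that tends to $1$ at
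infinity. The scattering length is defined by $w(x)=a_0/|x|$ for $|x|\ge r_0$.
The function $m(r)=rf(r)$ solves $m''=\frac12Vm$ with $m(0)=0$, and it equals
$r-a_0$ for large $r$. It is therefore nonnegative and convex, and
$r-a_0\le m(r)\le r$. Thus
\begin{equation}\label{w}
(-2\Delta+V)w=V,\qquad 0\le w(x)\le \frac{a_0}{|x|},\qquad w\in H^2_{\rm loc}(\bR^3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\psi_N\in L^2_s(\bR^{3N})$ be unit vectors with
\begin{equation}\label{energy}
\la\psi_N,H_N\psi_N\ra\le CN .
\end{equation}
Assume that, for some $\ph\in L^2(\bR^3)$,
\begin{equation}\label{cond}
\gamma^{(k)}_{N,0}\to|\ph\ra\la\ph|^{\otimes k}\quad\text{weak*},\qquad k=1,2 .
\end{equation}
Then $\ph\in H^1(\bR^3)$. If $\ph_t$ solves \eqref{GP} with $\ph_0=\ph$, then for
all $t\in\bR$ and $k\ge1$
\begin{equation}\label{concl}
\gamma^{(k)}_{N,t}\to|\ph_t\ra\la\ph_t|^{\otimes k}\quad\text{weak*},\qquad N\to\infty .
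\end{equation}
\end{theorem}

The hypotheses of either main theorem of \cite{ESY} (Theorems 2.1 and 2.2 there)
imply \eqref{energy} and \eqref{cond}, so both are contained in
Theorem~\ref{thm:main}. We allow $\|\ph\|<1$, because weak* convergence does not
exclude it. If $\|\ph\|=1$, the case $k=1$ of \eqref{cond} implies the case $k=2$,
since $1-p\otimes p\le(1-p)\otimes1+1\otimes(1-p)$ for $p=|\ph\ra\la\ph|$.
Moreover, \eqref{concl} then holds in trace norm, since
$\la\ph_t^{\otimes k},\gamma^{(k)}_{N,t}\ph_t^{\otimes k}\ra\to1$. By \cite{LS},
the theorem applies to the ground state of a trapped gas after the trap is
removed. The proof also applies to mixed bosonic states: write them as
$\ell^2$-valued wave functions.

\medskip

Besides the inequalities of Sobolev and Rellich's compactness theorem, we quote
three standard results.
\begin{itemize}
\item[(A)] {\it Weak quantum de Finetti theorem} (\cite[Theorem 2.2]{LNR}, see
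also \cite{AN}). Suppose that the marginals of a sequence of bosonic $N$-particle
states converge weak* to $\gamma^{(k)}$ for every $k$. Then there is a Borel
probability measure $\mu$ on the unit ball of $L^2(\bR^3)$ such that
$\gamma^{(k)}=\int|u\ra\la u|^{\otimes k}\,\rd\mu(u)$ for every $k$.
\item[(B)] {\it Well-posedness} \cite{GV,Caz}. For $\ph\in H^1(\bR^3)$, equation
\eqref{GP} has a unique solution in $C(\bR,H^1)$ with $\ph_0=\ph$. It satisfies
$\|\ph_t\|=\|\ph\|$ and $\sup_t\|\ph_t\|_{H^1}<\infty$.
\item[(C)] {\it Dispersive estimate} \cite{Caz}. On $\bR^3$,
$\|e^{it\Delta}g\|_4\le C|t|^{-3/4}\|g\|_{4/3}$.
\end{itemize}

\medskip

We next describe the relation to earlier work. The smallness condition of
\cite{ESY} was removed in \cite{ESY3}, which also admits non-radial potentials
with polynomial decay. That proof uses wave operators, an estimate on $H_N^2$, and
again estimates on all powers of $H_N$. The uniqueness part was simplified by
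Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS}, who combined (A) with
Strichartz estimates and the combinatorial argument of Klainerman and Machedon
\cite{KM}. Ammari, Liard and Rouffort \cite{ALR} obtained uniqueness from the
theory of Liouville equations in infinite dimensions. To our knowledge, the
shortest previous route to the results of \cite{ESY} combines \cite{ESY3} with one
of these uniqueness proofs.

Derivations that avoid the hierarchy are due to Pickl \cite{P}, Benedikter,
de~Oliveira and Schlein \cite{BOS}, Brennecke and Schlein \cite{BS}, and Brennecke
and Kroschinsky \cite{BK}. They give rates of convergence, which our argument does
not. They concern, however, a more regular $\ph$ and initial data whose energy per
particle tends to the Gross-Pitaevskii energy. For $V\ne0$ this excludes product
states.

Several of our ingredients are borrowed. The scheme of compactness, convergence
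and uniqueness goes back to Spohn \cite{Sp}, and the energy cutoff is that of
\cite{ESY}. Limit measures were used for mean-field dynamics by Ammari and Nier
\cite{AN}, and \cite{CHPS} deduces from moment bounds that they live on a ball of
$H^1$. The scattering solution is built into the hierarchy in \cite{ESY,CH} and
into the observables in \cite{P,BK}. Our use of it follows the method of
oscillating test functions in homogenization, as in Cioranescu and Murat
\cite{CM}. In Section~\ref{sec:unique} we project away from the condensate as in
\cite{P}, and we adapt the classical uniqueness argument for \eqref{GP} based on
(C), see \cite{GV}.

\section{The BBGKY Hierarchy}

We use the hierarchy in weak form. Let $\psi\in H^2\cap L^2_s(\bR^{3N})$ have
marginals $\gamma^{(k)}$, and let $k<N$. For $G\in L^2(\bR^{3k})$, denote by
$\la G|\psi\ra\in L^2(\bR^{3(N-k)})$ the inner product in the first $k$ variables.
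Then
\[
\la G,\gamma^{(k)}G'\ra=\big\la\la G'|\psi\ra,\la G|\psi\ra\big\ra
=\big\la\psi,\,|G'\ra\la G|\,\psi\big\ra ,
\]
where $|G'\ra\la G|$ acts on the first $k$ particles. Set
\[
H^{(k)}=-\sum_{j\le k}\Delta_j+\sum_{i<j\le k}V_{ij},\qquad
I_j(G,G')=N\big\la G\otimes\la G'|\psi\ra,\,V_{j,k+1}\psi\big\ra .
\]
The terms of $H_N$ that involve only the last $N-k$ particles commute with
$|G'\ra\la G|$. Hence, by the symmetry of $\psi$, for $G,G'\in H^2(\bR^{3k})$,
\begin{equation}\label{BBGKY}
\begin{split}
\big\la\psi,\big[\,|G'\ra\la G|,H_N\big]\psi\big\ra
={}&\la H^{(k)}G,\gamma^{(k)}G'\ra-\la G,\gamma^{(k)}H^{(k)}G'\ra\\
&+\Big(1-\frac kN\Big)\sum_{j=1}^k\Big(I_j(G,G')-\ov{I_j(G',G)}\Big).
\end{split}
\end{equation}
For $\psi=\psi_{N,t}$ the left side equals
$i\partial_t\la G,\gamma^{(k)}_{N,t}G'\ra$.

The terms $I_j$ contain $NV_N$, whose integral is $\int V$. We have to show that
$NV_N$ acts as if its integral were $8\pi a_0$. For product data this is false at
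$t=0$, but it becomes true after integration in time. Fix a radial
$\chi\in C_c^\infty(\bR^3)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1/2$, and
$\chi=0$ for $|x|\ge1$. Put
\begin{equation}\label{h}
h_\ell(x)=-\frac1{4\pi}\,\Delta\,\frac{1-\chi(x/\ell)}{|x|}=\ell^{-3}h_1(x/\ell).
\end{equation}
Then $h_\ell\in C_c^\infty(\bR^3)$, and $\int h_\ell=1$ by the divergence theorem.
We measure the energy by
\[
R_N=(1+H_N/N)^{-1},\qquad e(\psi)=\la\psi,R_N^{-1}\psi\ra .
\]

\begin{proposition}[Emergence of the scattering length]\label{prop:scatt}
Let $\psi_N\in H^2\cap L_s^2$ be a unit vector with $e(\psi_N)\le M^2$. Let
$j<k<N$ and $G,G'\in C_c^\infty(\bR^{3k})$. Then, for $2r_0/N\le\ell\le1$,
\[
\Big|\int_0^t\big\la(NV_N-8\pi a_0h_\ell)(x_j-x_k)\,G,\ \gamma^{(k)}_{N,s}G'\big\ra\,\rd s\Big|
\le C(1+|t|)\,\ell^{1/2},
\]
with $C$ independent of $N$, $\ell$ and $t$.
\end{proposition}

The proof, in Section~\ref{sec:energy}, tests \eqref{BBGKY} with a function of
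size $\ell^{1/2}$ that the two-body Hamiltonian maps to $NV_N-8\pi a_0h_\ell$.

\medskip

{\it Notation.} We write $\|\cdot\|$ for $L^2$ norms and operator norms, and
$\|\cdot\|_p$ for $L^p$ norms. We set $S=(1-\Delta)^{1/2}$,
$\|u\|_{H^1}=\|Su\|$, and $U_t=e^{it\Delta}$, where $\Delta$ is the Laplacian in
all variables of the function on which it acts. Constants may depend on $V$, $k$,
$M$ and the test functions, but never on $N$ or $\ell$. For a bounded one-particle
operator $J$ let
\[ B_N(J)=\frac1N\sum_{j=1}^NJ_j ,\]
where $J_j$ is $J$ acting on the $j$-th particle. Then $\|B_N(J)\|\le\|J\|$. Only
a fraction $O(1/N)$ of all $k$-tuples of indices contain a repetition, so for
symmetric unit vectors
\begin{equation}\label{moments}
\la\psi,B_N(J)^k\psi\ra=\tr J^{\otimes k}\gamma^{(k)}+O(1/N).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

We give the proof here, using four propositions from the following sections. By
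\eqref{moments} with $k=1,2$, assumption \eqref{cond} implies that
\begin{equation}\label{cond2}
\big\|\big(B_N(J)-\la\ph,J\ph\ra\big)\psi_N\big\|\to0
\qquad\text{for every compact self-adjoint }J .
\end{equation}
In Steps 1 to 3 we assume \eqref{cond2} and, in place of \eqref{energy}, the
stronger condition
\begin{equation}\label{cutoff}
\psi_N={\bf 1}(1+H_N/N\le M^2)\,\psi_N
\end{equation}
for some $M$ independent of $N$. This condition is preserved by the evolution.

\medskip

{\it Step 1. Compactness.} By Proposition~\ref{prop:compact}, every subsequence
has a further subsequence along which, for all $t$ and $k$,
\begin{equation}\label{limit}
\gamma^{(k)}_{N,t}\to\gamma^{(k)}_t=\int|u\ra\la u|^{\otimes k}\,\rd\mu_t(u)\quad\text{weak*}.
\end{equation}
Here $\mu_t$ is a probability measure on $K_M=\{u:\|u\|_{H^1}\le M\}$, and $\mu_0$
is carried by the circle $\{e^{i\alpha}\ph:\alpha\in\bR\}$. In particular
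$\ph\in H^1$.

\medskip

{\it Step 2. Convergence to the infinite hierarchy.} Define
\begin{equation}\label{Q}
Q^{(k)}_s=\sum_{j=1}^k\int\Big(\big|\sigma|u(x_j)|^2u^{\otimes k}\big\ra\big\la u^{\otimes k}\big|
-\big|u^{\otimes k}\big\ra\big\la\sigma|u(x_j)|^2u^{\otimes k}\big|\Big)\,\rd\mu_s(u).
\end{equation}
Since $H^1\subset L^6$, these operators are bounded in trace norm, uniformly in
$s$. Proposition~\ref{prop:conv} shows that, with the integral taken in the trace
class,
\begin{equation}\label{hier}
U_{-t}\gamma^{(k)}_tU_t=\gamma^{(k)}_0-i\int_0^tU_{-s}Q^{(k)}_sU_s\,\rd s .
\end{equation}
This is the Gross-Pitaevskii hierarchy, written in terms of $\mu_t$.

\medskip

{\it Step 3. Uniqueness.} By Proposition~\ref{prop:unique}, the equations
\eqref{hier} with $k=1,2$ force $\mu_t$ to be carried by $\{e^{i\alpha}\ph_t\}$.
Thus $\gamma^{(k)}_t=|\ph_t\ra\la\ph_t|^{\otimes k}$. This limit does not depend
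on the subsequence, so \eqref{concl} holds.

\medskip

{\it Step 4. Removal of the cutoff.} Now assume \eqref{energy} and \eqref{cond2}.
For large $M$, Proposition~\ref{prop:reg} provides unit vectors $\psi_N^M$ that
satisfy \eqref{cond2}, \eqref{cutoff} and $\|\psi_N-\psi^M_N\|\le C/M$, with $C$
independent of $M$. Steps 1 to 3 apply to them, and give $\ph\in H^1$. Since the
evolution is unitary, we obtain for every compact $J$ on $L^2(\bR^{3k})$
\[
\limsup_{N\to\infty}\Big|\tr J\big(\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\big)\Big|
\le 2C\|J\|/M .
\]
Letting $M\to\infty$ proves the theorem. \qed

\section{Energy Estimates}\label{sec:energy}

\subsection{Bounds on the hierarchy}

For symmetric $\psi$ and $N\ge2$, the positivity of $V$ gives
\begin{equation}\label{basic}
\|\psi\|^2+\|\nabla_j\psi\|^2\le e(\psi),\qquad N\|V_{ij}^{1/2}\psi\|^2\le4e(\psi).
\end{equation}
For a function $G$ on $\bR^{3k}$ let
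\[
\tri G\tri=\|G\|+\max_{j\le k}\,\sup_{x_j}\Big(\int|G|^2\prod_{i\ne j}\rd x_i\Big)^{1/2}.
\]

\begin{lemma}\label{lm:bounds}
Let $\psi\in H^2\cap L^2_s(\bR^{3N})$, $k<N$, and $\Theta\in L^2(\bR^{3(N-k)})$. Then
\begin{align}
N\big|\la G\otimes\Theta,V_{j,k+1}\psi\ra\big|&\le C\,\tri G\tri\,\|\Theta\|\,e(\psi)^{1/2}
&&(j\le k),\label{out}\\
\|\la V_{ij}G|\psi\ra\|&\le2N^{-1/2}\,\|V_{ij}^{1/2}G\|\,e(\psi)^{1/2}
&&(i<j\le k).\label{in}
\end{align}
For fixed $G,G'\in C_c^\infty(\bR^{3k})$ we have
$\|\la V_{ij}G|\psi\ra\|\le CN^{-1}e(\psi)^{1/2}$ and
\begin{equation}\label{lip}
\big|\big\la\psi,\big[\,|G'\ra\la G|,H_N\big]\psi\big\ra\big|\le C\,e(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\|V_N\|_1=\|V\|_1/N$. Integrating first over $x_1,\dots,x_k$, we find
\[ \|V_{j,k+1}^{1/2}\,G\otimes\Theta\|^2\le N^{-1}\|V\|_1\,\tri G\tri^2\|\Theta\|^2 .\]
Now \eqref{out} and \eqref{in} follow from \eqref{basic} and the Schwarz
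inequality, with one factor $V_N^{1/2}$ on each side. For $G\in C_c^\infty$ we
have $\|V_{ij}^{1/2}G\|^2\le C/N$. Inserting these bounds into \eqref{BBGKY} gives
\eqref{lip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scatt}]
Let $\xi(x)=\chi(x/\ell)\,Nw(Nx)$. Since $r_0/N\le\ell/2$, we have
\[ \xi(x)=Nw(Nx)-a_0\,\frac{1-\chi(x/\ell)}{|x|},\]
and the last term vanishes on the support of $V_N$. By \eqref{w} and \eqref{h},
\begin{equation}\label{xi}
(-2\Delta+V_N)\xi=NV_N-8\pi a_0h_\ell,\qquad
\|\xi\|^2\le\int_{|x|\le\ell}\frac{a_0^2}{|x|^2}\,\rd x=4\pi a_0^2\,\ell .
\end{equation}
We regard $\xi$ as a function of $x_j-x_k$. We apply \eqref{BBGKY} to
$\psi=\psi_{N,s}$, with $\xi G\in H^2$ in place of $G$, and integrate over
$s\in[0,t]$.

Since $G$ is bounded and has compact support,
$\tri\xi G\tri\le C\|\xi\|\le C\ell^{1/2}$. Hence the left side, which integrates
to a difference of two values of $i\la\xi G,\gamma^{(k)}_{N,s}G'\ra$, contributes
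$O(\ell^{1/2})$. By \eqref{out}, the terms $I_i(\xi G,G')$ and $I_i(G',\xi G)$ are
$O(\ell^{1/2})$. So is $\la\xi G,\gamma^{(k)}_{N,s}H^{(k)}G'\ra$, because
$\|\la H^{(k)}G'|\psi\ra\|\le C$ by Lemma~\ref{lm:bounds}. Therefore
\begin{equation}\label{small}
\Big|\int_0^t\la H^{(k)}(\xi G),\gamma^{(k)}_{N,s}G'\ra\,\rd s\Big|\le C(1+|t|)\,\ell^{1/2}.
\end{equation}
With $Y=(\nabla_j-\nabla_k)G$, the product rule and \eqref{xi} give
\begin{gather*}
H^{(k)}(\xi G)=(NV_N-8\pi a_0h_\ell)(x_j-x_k)\,G+E,\\
E=\xi\,(2\nabla_j\cdot Y-\Delta G)-2\nabla_j\cdot(\xi Y)
+\sum_{i<m\le k,\ (i,m)\ne(j,k)}V_{im}\,\xi G .
\end{gather*}
It remains to check that $\|\la E|\psi\ra\|\le C\ell^{1/2}$. For the first term of
$E$ this is clear. In the second term we move $\nabla_j$ onto $\psi$ and use
\eqref{basic}. In the last sum, $x_i-x_m$ and $x_j-x_k$ can be taken as
independent integration variables. Thus
$\|V_{im}^{1/2}\xi G\|^2\le C\|V_N\|_1\|\xi\|^2$, and \eqref{in} applies.
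\end{proof}

\subsection{The energy almost commutes with one-particle averages}

\begin{lemma}\label{lm:comm}
For every compact operator $J$ on $L^2(\bR^3)$ and every $\theta\in C([0,1])$,
\[ \big\|[\theta(R_N),B_N(J)]\big\|\to0\qquad\text{on }L^2_s(\bR^{3N}),\quad N\to\infty .\]
\end{lemma}

\begin{proof}
First let $J=|g\ra\la g|$ with $g\in C_c^\infty$. Then $B=B_N(J)$ preserves the
domain of $H_N$, and $[R_N,B]=N^{-1}R_N[B,H_N]R_N$. Let $\phi\in L_s^2$ and
$\psi=R_N\phi$. By symmetry and by \eqref{lip} with $k=1$,
\[
|\la\phi,[R_N,B]\phi\ra|=N^{-1}|\la\psi,[J_1,H_N]\psi\ra|
\le CN^{-1}e(\psi)\le CN^{-1}\|\phi\|^2 .
\]
Since $i[R_N,B]$ is self-adjoint, its norm is at most $C/N$. This proves the claim
for polynomials $\theta$ and for linear combinations of such $J$. These are dense
in $C([0,1])$ and in the compact operators, respectively. The general case
follows, because the commutator is bounded by $2\|\theta\|_\infty\|J\|$ for all $N$.
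\end{proof}

\section{Compactness of the Marginal Densities}

\begin{proposition}\label{prop:compact}
Assume \eqref{cond2} and \eqref{cutoff}. Every subsequence has a further
subsequence along which \eqref{limit} holds for all $t$ and $k$. The measures
$\mu_t$ are carried by $K_M$, and $\mu_0$ is carried by $\{e^{i\alpha}\ph\}$.
\end{proposition}

\begin{proof}
For $G,G'\in C_c^\infty$, the functions $t\mapsto\la G,\gamma^{(k)}_{N,t}G'\ra$
are Lipschitz uniformly in $N$, by \eqref{lip}. We apply the Arzel\`a-Ascoli
theorem and a diagonal argument, over all $k$ and over a countable $L^2$-dense set
of $G,G'$. Since $\tr\gamma^{(k)}_{N,t}=1$, this gives a subsequence along which
all $\gamma^{(k)}_{N,t}$ converge weak*. The limits are weak* continuous in $t$.
By (A) they have the form \eqref{limit}.

Let $(g_m)$ be an orthonormal basis of $L^2(\bR^3)$ whose span is a dense subspace
of $H^1$, for example the Hermite functions. The finite rank operator
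$J=\sum_{m\le n}|Sg_m\ra\la Sg_m|$ satisfies $0\le J\le1-\Delta$. Hence
$B=B_N(J)$ satisfies $0\le B\le R_N^{-1}$, so that
$\|R_N^{1/2}BR_N^{1/2}\|\le1$. By Lemma~\ref{lm:comm} we may reorder the factors
in a fixed power of this operator:
\[
\|R_N^{k/2}B^kR_N^{k/2}\|=\|(R_N^{1/2}BR_N^{1/2})^k\|+o(1)\le1+o(1).
\]
By \eqref{cutoff}, $\|R_N^{-k/2}\psi_{N,t}\|\le M^k$. Together with
\eqref{moments}, this gives
\[
\int\la u,Ju\ra^k\,\rd\mu_t(u)=\lim_N\la\psi_{N,t},B^k\psi_{N,t}\ra\le M^{2k}.
\]
Letting $k\to\infty$ and then $n\to\infty$, we see that
$\sum_m|\la Sg_m,u\ra|^2\le M^2$ for $\mu_t$-almost every $u$. Thus
$|\la Sg,u\ra|\le M\|g\|$ on the span of the $g_m$, and hence on $H^1$. This means
that $u\in K_M$.

Finally, \eqref{cond2} and \eqref{moments} give
$\int(\la u,Ju\ra-\la\ph,J\ph\ra)^2\,\rd\mu_0=0$ for every compact self-adjoint
$J$. Using a countable dense set of $J$, we get $|u\ra\la u|=|\ph\ra\la\ph|$ for
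$\mu_0$-almost every $u$.
\end{proof}

\section{Convergence to the Infinite Hierarchy}

\begin{proposition}\label{prop:conv}
The limits in Proposition~\ref{prop:compact} satisfy \eqref{hier} for all $t$ and $k$.
\end{proposition}

\begin{proof}
Fix $t$, $j\le k$ and $G,G'\in C_c^\infty(\bR^{3k})$, and evaluate $I_j(G,G')$ at
$\psi=\psi_{N,s}$. We claim that
\begin{equation}\label{claim}
\int_0^tI_j(G,G')\,\rd s\to
\int_0^t\rd s\int\rd\mu_s(u)\,\big\la G,\sigma|u(x_j)|^2u^{\otimes k}\big\ra\la u^{\otimes k},G'\ra .
\end{equation}

We first restrict particle $k+1$ to finitely many modes. Let $\Omega\subset\bR^3$
be an open ball that contains all points within distance $1$ of the projection of
$\operatorname{supp}G$ onto $x_j$. Choose an orthonormal basis
$(b_m)\subset C_c^\infty(\Omega)$ of $L^2(\Omega)$, and let
$P_n=\sum_{m\le n}|b_m\ra\la b_m|$. The operator ${\bf 1}_\Omega S^{-1}$ is compact
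by Rellich's theorem, so
\[
\eps_n:=\|({\bf 1}_\Omega-P_n)S^{-1}\|=\|(1-P_n){\bf 1}_\Omega S^{-1}\|\to0 .
\]
The vector $\Theta=\la G'|\psi\ra$ in the definition of $I_j(G,G')$ satisfies
$\|S_{k+1}\Theta\|\le M\|G'\|$, by \eqref{basic}. For $N\ge r_0$, multiplying
$\Theta$ by ${\bf 1}_\Omega(x_{k+1})$ does not change $I_j$. By \eqref{out}, we can
then replace ${\bf 1}_\Omega$ by $P_n$ with an error $O(\eps_n)$, uniformly in $N$
and $s$:
\[
I_j(G,G')=\sum_{m\le n}\big\la NV_{j,k+1}\,G\otimes b_m,\ \gamma^{(k+1)}_{N,s}\,G'\otimes b_m\big\ra+O(\eps_n).
\]
We integrate in $s$ and apply Proposition~\ref{prop:scatt} with $k+1$ particles.
It replaces $NV_N$ by $\sigma h_\ell$. The test functions then no longer depend on
$N$, so we can use \eqref{limit}. Since
$\sum_{m\le n}\la u,b_m\ra\,\ov{b_m}=\ov{P_nu}$, we obtain
\[
\limsup_N\Big|\int_0^tI_j(G,G')\,\rd s-\int_0^t\rd s\int\rd\mu_s(u)\,
\big\la G,\sigma\varrho_{\ell,n}(x_j)u^{\otimes k}\big\ra\la u^{\otimes k},G'\ra\Big|
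\le C_n\ell^{1/2}+C\eps_n ,
\]
where $\varrho_{\ell,n}=h_\ell*(u\,\ov{P_nu})$. Let $\ell\to0$ and then
$n\to\infty$. For $u\in K_M\subset L^2\cap L^6$ we have
$\varrho_{\ell,n}\to{\bf 1}_\Omega|u|^2$ in $L^{3/2}$, and
$\|\varrho_{\ell,n}\|_{3/2}\le C$. This function is integrated against a function
of $x_j$ that is bounded by $C{\bf 1}_\Omega|u|$, and hence bounded in $L^3$. So
dominated convergence proves \eqref{claim}. The argument also shows that the
matrix elements of $Q^{(k)}_s$ are measurable in $s$, as iterated limits of
continuous functions.

We now integrate \eqref{BBGKY} in time and let $N\to\infty$. The potentials in
$H^{(k)}$ contribute $O(1/N)$, by Lemma~\ref{lm:bounds}. Using \eqref{claim}, and
also \eqref{claim} with $G$ and $G'$ exchanged, we find
\[
i\big\la G,(\gamma^{(k)}_t-\gamma^{(k)}_0)G'\big\ra
=\int_0^t\Big(\la G,\gamma^{(k)}_s\Delta G'\ra-\la\Delta G,\gamma^{(k)}_sG'\ra
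+\la G,Q^{(k)}_sG'\ra\Big)\rd s .
\]
By density this holds for all $G,G'\in H^2$. For Schwartz functions $G,G'$, the
curves $U_sG$ and $U_sG'$ are $C^1$ in $H^2$. The product rule therefore gives,
for almost every $s$,
\[ i\partial_s\la U_sG,\gamma^{(k)}_sU_sG'\ra=\la U_sG,Q^{(k)}_sU_sG'\ra ,\]
and the function being differentiated is Lipschitz. Integration yields
\eqref{hier}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{proposition}\label{prop:unique}
Let $\mu_t$, $t\in\bR$, be probability measures on $K_M$ whose moments
$\gamma_t^{(k)}=\int|u\ra\la u|^{\otimes k}\rd\mu_t$ satisfy \eqref{hier} for
$k=1,2$. If $\mu_0$ is carried by $\{e^{i\alpha}\ph\}$, then $\mu_t$ is carried by
$\{e^{i\alpha}\ph_t\}$ for all $t$.
\end{proposition}

\begin{proof}
The operators $Q^{(k)}_s$ have trace zero. Hence
$\int\|u\|^{2k}\rd\mu_s=\|\ph\|^{2k}$ for $k=1,2$, and so $\|u\|=\|\ph\|$ for
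$\mu_s$-almost every $u$. We may thus assume $\ph\ne0$. Let $p_s$ be the
orthogonal projection onto $\ph_s$, let $q_s=1-p_s$, and write
\[
u=c\,\ph_s+v,\qquad v=q_su,\qquad (1-|c|^2)\|\ph\|^2=\|v\|^2 .
\]
We must show that $v=0$ almost surely. We measure $v$ by
$\nu=\|v\|+\|v\|_4$. The constants below depend only on $\sigma$, $M$, $\|\ph\|$
and $\sup_s\|\ph_s\|_{H^1}$. In particular $\nu\le C$.

\medskip

{\it Step 1. The equation for the moments of $v$.} By (B) and \eqref{GP}, the
operator $\wt q_s=U_{-s}q_sU_s$ is $C^1$ in norm, with
$i\partial_s\wt q_s=U_{-s}[\sigma|\ph_s|^2,q_s]U_s$. Here the commutator has rank
at most two. Define
\[
F=[\sigma|\ph_s|^2,q_s]u+q_s(\sigma|u|^2u)=\sigma|\ph_s|^2v+q_s(Du),\qquad
D=\sigma(|u|^2-|\ph_s|^2),
\]
and put $\wt v=U_{-s}v$, $\wt F=U_{-s}F$. We have
\[
\int|\wt v\ra\la\wt v|^{\otimes2}\,\rd\mu_s
=\wt q_s^{\,\otimes2}\big(U_{-s}\gamma^{(2)}_sU_s\big)\wt q_s^{\,\otimes2}.
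\]
By \eqref{hier}, the right side is locally Lipschitz in trace norm, and we can
differentiate it by the product rule. For any bounded operator $T$ from
$L^2(\bR^6)$ to a Hilbert space, this gives, for almost every $s$,
\begin{equation}\label{chain}
\frac{\rd}{\rd s}\int\|T(\wt v\otimes\wt v)\|^2\,\rd\mu_s
=2\im\int\big\la T(\wt v\otimes\wt v),\,T(\wt F\otimes\wt v+\wt v\otimes\wt F)\big\ra\,\rd\mu_s .
\end{equation}

\medskip

{\it Step 2. Bounds on $F$.} Writing
$D/\sigma=(|u|^2-|c\ph_s|^2)-(1-|c|^2)|\ph_s|^2$, we see that $\|D\|\le C\nu$.
Split $F=F_0-p_s(Du)$ with $F_0=\sigma|\ph_s|^2v+Du$. H\"older's inequality gives
\[
\|F_0\|_{4/3}\le C\nu,\qquad \|p_s(Du)\|_{H^1}\le C\|\ph_s\|_4\|Du\|_{4/3}\le C\nu .
\]
We have $\la v,F\ra=\la v,F_0\ra$. To estimate $U_rF$, we use (C) for $F_0$ and
the embedding $H^1\subset L^4$ for $p_s(Du)$. The result is
\begin{equation}\label{F}
|\la v,F\ra|\le C\nu^2,\qquad \|U_rF\|_4\le Cr^{-3/4}\nu\quad(0<r\le1).
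\end{equation}

\medskip

{\it Step 3. Closing the estimate.} Let $0<t\le\tau\le1$ and
\[ Z=\sup_{0\le s\le\tau}\int\nu^4\,\rd\mu_s<\infty .\]
Recall that $v=0$ almost surely at $s=0$. Taking $T=1$ in \eqref{chain} and using
the first bound in \eqref{F}, we get
\begin{equation}\label{L2}
\int\|v\|^4\,\rd\mu_t\le C\tau Z .
\end{equation}
Next, for $\eps>0$, take $(T\Psi)(x)=(e^{\eps\Delta}U_t\Psi)(x,x)$. This operator
is bounded from $L^2(\bR^6)$ to $L^2(\bR^3)$, because $e^{\eps\Delta}$ is
smoothing. With $W_s=e^{\eps\Delta}U_{t-s}$ we have
$T(\wt v\otimes\wt v)=(W_sv)^2$ and
$T(\wt F\otimes\wt v)=T(\wt v\otimes\wt F)=(W_sF)(W_sv)$. Let
$n(s)=\int\|W_sv\|_4^4\,\rd\mu_s$. The operator $e^{\eps\Delta}$ is a contraction
on $L^4$. Hence \eqref{chain}, the second bound in \eqref{F} and H\"older's
inequality give, for almost every $s\in(0,t)$,
\[
|n'(s)|\le4\int\|W_sv\|_4^3\,\|W_sF\|_4\,\rd\mu_s\le C\,n(s)^{3/4}\,(t-s)^{-3/4}\,Z^{1/4}.
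\]
Since $n(0)=0$, the finite number $n_*=\sup_{[0,t]}n$ satisfies
$n_*\le Cn_*^{3/4}t^{1/4}Z^{1/4}$. Thus $n(t)\le C\tau Z$, uniformly in $\eps$.
Letting $\eps\to0$, we obtain by Fatou's lemma
\begin{equation}\label{L4}
\int\|v\|_4^4\,\rd\mu_t\le C\tau Z .
\end{equation}
Together, \eqref{L2} and \eqref{L4} give $Z\le C\tau Z$. So $Z=0$ if $\tau<1/C$.
The constant does not depend on the initial time. We can therefore repeat the
argument on consecutive intervals of equal length, in both time directions.
\end{proof}

\section{Regularization of the Initial Wave Function}

\begin{proposition}\label{prop:reg}
Assume \eqref{energy} and \eqref{cond2}. For all large $M$ there are unit vectors
$\psi_N^M\in L_s^2(\bR^{3N})$ that satisfy \eqref{cond2}, \eqref{cutoff} and
$\|\psi_N-\psi_N^M\|\le C/M$, with $C$ independent of $N$ and $M$.
\end{proposition}

\begin{proof}
Choose a continuous $\theta:[0,1]\to[0,1]$ that vanishes on $[0,M^{-2}]$ and
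equals $1$ on $[2M^{-2},1]$. Then $(1-\theta(r))^2\le2/(M^2r)$, and so
\[ \|\psi_N-\theta(R_N)\psi_N\|^2\le2M^{-2}e(\psi_N)\le CM^{-2}. \]
For large $M$ we thus have $\|\theta(R_N)\psi_N\|\ge1/2$. The vector
$\psi_N^M=\theta(R_N)\psi_N/\|\theta(R_N)\psi_N\|$ satisfies \eqref{cutoff} and
$\|\psi_N-\psi_N^M\|\le C/M$. For compact self-adjoint $J$ and
$\lambda=\la\ph,J\ph\ra$,
\[
\|(B_N(J)-\lambda)\psi_N^M\|\le2\|(B_N(J)-\lambda)\psi_N\|+2\|[\theta(R_N),B_N(J)]\| .
\]
The right side tends to zero by \eqref{cond2} and Lemma~\ref{lm:comm}.
\end{proof}

\end{document}
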